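\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}
\renewcommand{\mod}{\md}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gd}{gl.dim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\def\lotimes{\otimes^\mathrm{L}}
\def\Db{\mathrm{D^b}}
\def\Kb{\mathrm{K^b}}
\def\Dsg{\mathrm{D_{sg}}}
\def\La{\Lambda}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Gm{\mathbb{G}_m}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
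\def\T{\mathscr{T}}
\def\Rees{\mathscr{R}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Setup}[Thm]{Setting}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Non-commutative resolutions without free summands]{Grothendieck groups and non-commutative resolutions \\ without free summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D15, 13D09, 14A22, 16E10, 16E20, 16S38}
\keywords{Non-commutative resolution, Grothendieck group, derived category, generator, normal domain, hypersurface singularity}

\begin{document}
\begin{abstract}
We study the Grothendieck group $G_0(R)$ of a commutative Noetherian ring $R$ which has a non-commutative resolution $\End_R(M)$. For semilocal $R$, Dao, Iyama, Takahashi and Vial proved that $G_0(R)$ is finitely generated if $M$ is a generator outside a closed set of dimension at most one.
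First we remove this hypothesis for normal domains. In fact, over any Noetherian normal domain, the modules in $\add M$ generate $G_0(R)$, and they generate the bounded derived category by shifts and cones alone. Over an arbitrary ring they generate $G_0(R)$ up to torsion.
Next we show that without normality the bound on the dimension is optimal. We give a $3$-dimensional complete hypersurface domain which has a non-commutative resolution and whose Grothendieck group is not finitely generated, and a $6$-dimensional one with residue field $\C$. These rings have no non-commutative resolution given by a generator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Non-commutative resolutions and Grothendieck groups}
Endomorphism rings of finite global dimension appear in representation theory as Auslander algebras, and in birational geometry as replacements for resolutions of singularities \cite{BO,VdB}. We work with the following general notion.
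\begin{Def}[\cite{DITV}]
Let $R$ be a commutative Noetherian ring. A finitely generated $R$-module $M$ gives a {\it non-commutative resolution} (NCR) of $R$ if $M$ is faithful and $\End_R(M)$ has finite global dimension.
\end{Def}
The non-commutative crepant resolutions (NCCRs) of Van den Bergh \cite{VdB} are the NCRs for which $R$ is a Gorenstein normal domain, $M$ is reflexive, and $\End_R(M)$ is Cohen-Macaulay.

One would like to know how much of $\mod R$ is controlled by an NCR. This is easy when $M$ is a {\it generator}, that is, $R\in\add M$. Then every finitely generated module has a finite resolution by modules in $\add M$, so these modules generate the Grothendieck group $G_0(R)$ of $\mod R$. In particular $G_0(R)$ is finitely generated if $R$ is semilocal. For rings of finite representation type such descriptions of $G_0(R)$ go back to Auslander and Reiten \cite{AR}.

When $M$ is not a generator, the complexes which one obtains from projective resolutions over $\End_R(M)$ need not be exact. Moreover, no general way of replacing $M$ by a generator is known. For NCCRs it can be done in dimension $3$ by Iyama and Wemyss \cite{IW}, and in higher dimensions it amounts to a question of Leuschke \cite{Le}. The following is what is known about Grothendieck groups for general NCRs.
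\begin{Thm}[{Dao--Iyama--Takahashi--Vial \cite[Section 2]{DITV}}]\label{DITV}
Let $R$ be a semilocal ring and suppose that $M$ gives an NCR of $R$.
\begin{enumerate}
\item If $R$ is a normal domain, then its divisor class group is finitely generated.
\item If $M$ is locally a generator outside a closed subset of $\Spec R$ of dimension at most $1$, then $G_0(R)$ is finitely generated.
\end{enumerate}
\end{Thm}
Both statements come from the finite generation of $G_0(R)$ modulo the classes supported on the locus where $M$ is not a generator. As soon as this locus has dimension $2$ it contains infinitely many primes, and the following is left open.
\begin{Prob}\label{prob}
Is $G_0(R)$ finitely generated for every semilocal ring $R$ which has an NCR?
\end{Prob}
The purpose of this paper is to solve this problem. The answer is positive for normal domains and negative in general. The positive part needs no assumption on the characteristic, the residue fields, or excellence, and $M$ need not be reflexive.
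\begin{Thm}[{Theorem \ref{K0}, Corollary \ref{fg}}]\label{iK0}
Let $R$ be a commutative Noetherian ring and suppose that $M$ gives an NCR of $R$.
\begin{enumerate}
\item The modules in $\add M$ span $G_0(R)\otimes\Q$.
\item If $R$ is a normal domain, then the modules in $\add M$ generate $G_0(R)$.
\item If $R$ is a semilocal normal domain, then $G_0(R)$ is generated by $s$ elements, where $s$ is the number of simple $\End_R(M)$-modules.
\end{enumerate}
\end{Thm}
Let us explain the idea. Put $\La=\End_R(M)$ and assume that $R$ is a Henselian normal local domain with residue field $k$. To each indecomposable summand $M_i$ of $M$ we attach three integers: its rank $r_i$, the dimension $d_i$ over $k$ of the residue division ring of $\End_R(M_i)$, and its alternating multiplicity $a_i$ in a projective resolution of the $\La$-module $M$. The $i$-th simple $\La$-module gives a complex in $\add M$ which has cohomology of finite length and Euler characteristic $a_id_i$. We show that $\sum_ia_ir_i=1$, and that every prime divisor of $d_i$ divides $r_i$. Hence the integers $a_id_i$ are coprime. Applying this at every prime ideal gives the theorem.

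The same proof applies to any module-finite algebra of finite global dimension which is generically central simple, after inverting the index. This covers the twisted NCCRs of \cite{SV}.

\subsection{Generation of derived categories}
Combining Theorem \ref{iK0} with the Hattori--Stallings trace \cite{Hat,St} and Thomason's classification of dense subcategories \cite{Th}, we obtain a statement on the level of categories.
\begin{Thm}[{Theorem \ref{tria}}]\label{itria}
Let $R$ be a Noetherian normal domain and suppose that $M$ gives an NCR of $R$. Then every object of $\Db(\mod R)$ is obtained from modules in $\add M$ by finitely many shifts and mapping cones.
\end{Thm}
Note that no passage to direct summands is needed. This replaces the finite $(\add M)$-resolutions which one has for generators.

We do not decide whether a normal domain with an NCR, or an NCCR, always has one given by a generator. Our results show that neither the number of generators of $G_0(R)$ nor the dimension of $\Db(\mod R)$ gives an obstruction beyond those for arbitrary NCRs (Corollaries \ref{fg} and \ref{dim}).

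\subsection{Non-normal rings}
NCRs of non-normal rings were studied by Dao, Faber and Ingalls \cite{DFI}. We show that for these rings Problem \ref{prob} has a negative answer, even among hypersurfaces.
\begin{Thm}[{Theorem \ref{counter}}]\label{icounter}
Each of the following complete local domains $R$ has an NCR, and $G_0(R)$ is not finitely generated. In particular $R$ has no NCR given by a generator.
\begin{enumerate}
\item The $3$-dimensional ring $k(u)[[x,y,z,w]]/(w^2-u(xz^2-y^3-x^3)^2)$, for a suitable field $k\supset\C$.
\item The $6$-dimensional ring $\C[[u,w,x_1,\ldots,x_5]]/(w^2-uf^2)$, for a suitable homogeneous polynomial $f\in\C[x_1,\ldots,x_5]$.
\end{enumerate}
\end{Thm}
In (1) the module is a generator outside a closed set of dimension $2$, so the bound in Theorem \ref{DITV}(2) is best possible. Example (2) rests on Totaro's theorem on Chow groups modulo $2$ \cite{To}. From it we also get a normal hypersurface for which the torsion in $G_0$ rules out any NCR (Example \ref{none}).

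\section{Preliminaries on algebras over normal domains}
Throughout, $R$ is a commutative Noetherian ring. For a Noetherian ring $\La$ we write $\mod\La$ (resp. $\proj\La$) for the category of finitely generated (resp. finitely generated projective) right $\La$-modules. For $M\in\mod R$ we write $\add M$ for the category of direct summands of finite direct sums of copies of $M$, and we view $M$ as a left $\End_R(M)$-module. If $R$ is a domain with quotient field $K$ we put $(-)_K=-\otimes_RK$.

We shall use the following standard facts. The Henselization of a Noetherian (normal) local ring is a Noetherian (normal) local ring. A module-finite algebra over a Henselian local ring is semiperfect, so if it is non-zero and has no non-trivial idempotents, then it is local. Also, if $A$ is a central simple $K$-algebra of degree $n$ and $\varepsilon\in A$ is a non-zero idempotent, then $\varepsilon A\varepsilon$ is central simple, and its degree $r$ satisfies
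\begin{equation}\label{corner}
\dim_KA\varepsilon=rn.
\end{equation}

Normality enters our arguments through the next well-known lemma.
\begin{Lem}\label{poly}
Let $R$ be a normal domain and $E$ a module-finite $R$-algebra such that $E_K$ is central simple over $K$. For $\varphi\in E$, the minimal polynomial and the reduced characteristic polynomial of $\varphi\otimes1\in E_K$ have coefficients in $R$.
\end{Lem}
\begin{proof}
The two polynomials have the same roots. Since $\varphi$ satisfies a monic polynomial over $R$, these roots are integral over $R$. So the coefficients lie in $K$ and are integral over $R$.
\end{proof}

The following observation compares the closed fiber of a local algebra with its generic fiber.
\begin{Prop}\label{divide}
Let $R$ be a Henselian normal local domain with residue field $k$. Let $E$ be a local module-finite $R$-algebra such that $E_K$ is central simple of degree $r$ over $K$, and put $D=E/\rad E$. Then every prime divisor of $\dim_kD$ divides $r$.
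\end{Prop}
\begin{proof}
We first show that $[k(d):k]$ divides $r$ for every $d\in D$. Let $g\in k[X]$ be the minimal polynomial of $d$ and let $\varphi\in E$ be a lift of $d$. The commutative subalgebra $R[\varphi]\subset E$ has no non-trivial idempotents, hence is local. It surjects onto the field $k(d)\subset D$, which is therefore its residue field.

Let $\mu$ and $c$ be the minimal and the reduced characteristic polynomial of $\varphi\otimes1\in E_K$. They are monic and lie in $R[X]$ by Lemma \ref{poly}. Thus the image of $R[\varphi]$ in $E_K$ is $R[X]/(\mu)$. As a non-zero quotient of $R[\varphi]$, this ring is local with residue field $k(d)$, and $X$ maps to $d$. It follows that the reduction of $\mu$ in $k[X]$ is a power of $g$. Now $c$ divides $\mu^r$ in $K[X]$, hence in $R[X]$ since it is monic. So the reduction of $c$ is also a power of $g$, and $\deg g$ divides $\deg c=r$.

Next let $\ell$ be a prime divisor of $\dim_kD$. Let $Z$ be the center of the division ring $D$ and $L$ a maximal subfield. We have $\dim_kD=[L:k][L:Z]$, and $[L:Z]$ divides $[L:k]$, so $\ell$ divides $[L:k]$. If $\ell$ divides the separable degree of $L/k$, let $d$ be a primitive element of the separable closure of $k$ in $L$. Otherwise $\ell$ is the characteristic of $k$ and $L/k$ is not separable, and we let $d\in L$ be an inseparable element. In both cases $\ell$ divides $[k(d):k]$, hence $r$.
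\end{proof}
\begin{Rem}
Normality cannot be dropped. Over $R=\mathbb{R}[[x,y]]/(x^2+y^2)$, the normalization $E=\C[[x]]$ has $r=1$ and $\dim_kD=2$. The examples in Section \ref{nonnormal} are families of this singularity.
\end{Rem}

\section{Generation of Grothendieck groups}
We prove Theorem \ref{iK0} in the following generality.
\begin{Setup}\label{setup}
Let $\La$ be a module-finite $R$-algebra of finite global dimension, and let $M$ be a finitely generated left $\La$-module which is faithful over $R$. We fix a bounded resolution $P\to M$ by finitely generated projective left $\La$-modules, and consider the functor
\[ \xymatrix{ \Phi=-\lotimes_\La M=-\otimes_\La P\colon\Db(\mod\La)\ar[r]&\Db(\mod R). } \]
Since $\Db(\mod\La)\simeq\Kb(\proj\La)$, it induces a homomorphism $\Phi_\ast\colon K_0(\proj\La)\to G_0(R)$. For a positive integer $e$ we consider the following condition.
\begin{itemize}
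\item[(N$_e$)] $R$ is a normal domain, $\La_K$ is central simple of some degree $n$ over $K$, and $\dim_KM_K=en$.
\end{itemize}
\end{Setup}
This setting and the condition (N$_e$) are preserved by localization at prime ideals of $R$.
\begin{Ex}\label{cases}
\begin{enumerate}
\item Suppose that $M$ gives an NCR and $\La=\End_R(M)$. Then $\Phi$ restricts to an equivalence $\proj\La\to\add M$, so the image of $\Phi_\ast$ is the subgroup generated by $\add M$. If $R$ is a normal domain then (N$_1$) holds, since $\La_K=\End_K(M_K)$.
\item Suppose that $R$ is a normal domain and $\La_K$ is central simple of index $e$. Then (N$_e$) holds for any non-zero finitely generated $\La$-submodule $M$ of the simple left $\La_K$-module.
\end{enumerate}
\end{Ex}

\subsection{Euler characteristics at the closed point}
For a bounded complex $X$ over a local ring whose cohomology has finite length, we put $\chi(X)=\sum_j(-1)^j\length H^jX$.
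\begin{Prop}\label{local}
In Setting \ref{setup}, assume that $R$ is local.
\begin{enumerate}
\item There is a simple $\La$-module $S$ such that $\chi(\Phi S)\neq0$.
\item Assume {\rm(N$_e$)}. For each prime number $\ell$ not dividing $e$, there is a simple $\La$-module $S$ such that $\ell$ does not divide $\chi(\Phi S)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\m$ be the maximal ideal and $k=R/\m$. We shall use the finiteness of the global dimension only through the existence of $P$. Base change to the Henselization of $R$ preserves the resolution $P\to M$, the faithfulness of $M$, and (N$_e$). It changes neither $\La/\m\La$ nor $P/\m P$, hence neither the simple modules $S$ nor the numbers $\chi(S\otimes_\La P)$. So we may assume that $R$ is Henselian.

Choose primitive idempotents $\varepsilon_1,\ldots,\varepsilon_s$ such that the $\La\varepsilon_i$ represent the indecomposable projective left $\La$-modules. Let $S_i$ be the simple top of $\varepsilon_i\La$, and let $D_i$ be the residue division ring of the local ring $\varepsilon_i\La\varepsilon_i$. Write $P^j=\bigoplus_i(\La\varepsilon_i)^{a_{ij}}$ and put $a_i=\sum_j(-1)^ja_{ij}$. The $R$-module $S_i\otimes_\La\La\varepsilon_h=S_i\varepsilon_h$ is $D_i$ for $h=i$ and $0$ otherwise. Therefore
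\begin{equation}\label{chi}
\chi(\Phi S_i)=a_i\dim_kD_i.
\end{equation}

(1) Let $\q$ be a minimal prime of $R$. Since $M$ is faithful, we have $\sum_ia_i\length(\La\varepsilon_i)_\q=\length M_\q\neq0$. So some $a_i$ is non-zero.

(2) Let $r_i$ be the degree of $(\varepsilon_i\La\varepsilon_i)_K$, where we put $r_i=0$ if this algebra is zero. Computing $\dim_KM_K$ from $P$ and using \eqref{corner}, we get $\sum_ia_ir_in=en$, that is,
\[ \sum_{i=1}^sa_ir_i=e. \]
Hence there is an index $i$ such that $\ell$ divides neither $a_i$ nor $r_i$. In particular $r_i\neq0$, and Proposition \ref{divide} for $E=\varepsilon_i\La\varepsilon_i$ shows that $\ell$ does not divide $\dim_kD_i$. By \eqref{chi} we can take $S=S_i$.
\end{proof}

\subsection{The main result}
We now pass from the closed point to the whole spectrum.
\begin{Thm}\label{K0}
In Setting \ref{setup}, let $C$ be the cokernel of $\Phi_\ast\colon K_0(\proj\La)\to G_0(R)$.
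\begin{enumerate}
\item $C$ is a torsion group.
\item If {\rm(N$_e$)} holds, then $C\otimes\Z[1/e]=0$.
\end{enumerate}
In particular, if $M$ gives an NCR of a normal domain $R$, then $G_0(R)$ is generated by $\add M$.
\end{Thm}
\begin{proof}
Put $F=\Q$ in case (1) and $F=\Z[1/e]$ in case (2). The group $G_0(R)$ is generated by the classes $[R/\p]$ with $\p\in\Spec R$. Suppose that $C\otimes F\neq0$, and let $\p$ be maximal among the primes for which $[R/\p]$ is non-zero in $C\otimes F$.

Let $S$ be a simple $\La_\p$-module, and let $N\subset S$ be the $\La$-submodule generated by a non-zero element. Then $N_\p=S$ and $\p N=0$. So the cohomology of $\Phi N$ is annihilated by $\p$, and $(\Phi N)_\p=S\otimes_{\La_\p}P_\p$. Taking prime filtrations of the cohomology modules, we obtain
\[ [\Phi N]=\chi(S\otimes_{\La_\p}P_\p)\,[R/\p]+\sum_{\q\supsetneq\p}c_\q[R/\q] \]
in $G_0(R)$, where the $c_\q$ are integers which are almost all zero. The left-hand side lies in the image of $\Phi_\ast$, and the last sum vanishes in $C\otimes F$ by the choice of $\p$. Thus $[R/\p]\in C\otimes F$ is annihilated by $\chi(S\otimes_{\La_\p}P_\p)$ for every $S$. By Proposition \ref{local} over $R_\p$, these integers generate the unit ideal of $F$. This is a contradiction.

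The last assertion is the case $e=1$, by Example \ref{cases}(1).
\end{proof}

This answers Problem \ref{prob} for normal domains. We denote by $\Dsg(R)=\Db(\mod R)/\Kb(\proj R)$ the singularity category.
\begin{Cor}\label{fg}
Let $R$ be a semilocal ring, suppose that $M$ gives an NCR of $R$, and let $s$ be the number of isomorphism classes of simple $\End_R(M)$-modules.
\begin{enumerate}
\item $G_0(R)$ has rank at most $s$.
\item If $R$ is a normal domain, then $G_0(R)$ is generated by $s$ elements, and $K_0(\Dsg(R))$ is generated by $s-1$ elements.
\end{enumerate}
\end{Cor}
\begin{proof}
The ring $\La=\End_R(M)$ is semilocal, and a finitely generated projective $\La$-module is determined by its top. So $K_0(\proj\La)$ embeds in $K_0(\proj(\La/\rad\La))=\Z^s$, and is generated by $s$ elements. The assertions on $G_0(R)$ follow from Theorem \ref{K0}.

Over a semilocal domain finitely generated projective modules are free, so $K_0(\Dsg(R))=G_0(R)/\Z[R]$. The rank function splits off $\Z[R]$, and we get $G_0(R)\simeq\Z\oplus K_0(\Dsg(R))$. The last assertion follows from the structure theorem for finitely generated abelian groups.
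\end{proof}
\begin{Rem}
In the same way, Example \ref{cases}(2) shows that $G_0(R)\otimes\Z[1/e]$ is finitely generated over $\Z[1/e]$ when a semilocal normal domain $R$ has an order of finite global dimension in a central simple $K$-algebra of index $e$.
\end{Rem}

\section{Generation of derived categories}
In this section $R$ is a normal domain, $M$ is a module of rank $r$ which gives an NCR, and $\La=\End_R(M)$. We keep the resolution $P\to M$ and the functor $\Phi$ of Setting \ref{setup}. We start with an application of the Hattori--Stallings trace \cite{Hat,St}.
\begin{Lem}\label{split}
The map $R\to\Hom_\La(P,P)$ taking $1$ to the identity is a split monomorphism of complexes of $R$-modules.
\end{Lem}
\begin{proof}
Let $h$ be an endomorphism of a finitely generated projective left $\La$-module $Q$. We claim that the trace $\tr h_K$ of the $K$-linear map $h_K$ on $Q_K$ lies in $rR$, and more precisely that there is an $R$-linear function $h\mapsto t(h)\in R$ with $\tr h_K=rt(h)$. Write $Q$ as a direct summand of $\La^m$ and extend $h$ by zero. It then becomes right multiplication by a matrix $(\lambda_{ij})$ over $\La$. Put
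\[ t(h)=\sum_{i=1}^m\tr(\lambda_{ii}\colon M_K\to M_K), \]
which lies in $R$ by Lemma \ref{poly}. Under the Morita equivalence between $\La_K=\End_K(M_K)$ and $K$, the element $t(h)$ is the trace of the map induced by $h$ on the vector space $\Hom_{\La_K}(M_K,Q_K)$. This shows that $t(h)$ does not depend on the choices, and proves the claim.

For an element $h=(h^j)_j$ of degree $0$ in $\Hom_\La(P,P)$, put $\tau(h)=\sum_j(-1)^jt(h^j)$. This is the alternating trace of $h$ on the complex of vector spaces $\Hom_{\La_K}(M_K,P_K)$. It vanishes on null-homotopic maps, so it defines a morphism of complexes $\tau\colon\Hom_\La(P,P)\to R$. The cohomology of $\Hom_{\La_K}(M_K,P_K)$ is $\End_{\La_K}(M_K)=K$ in degree $0$. Hence $\tau(1_P)=1$.
\end{proof}

\begin{Prop}\label{dense}
Every $X\in\Db(\mod R)$ is a direct summand of $\Phi Z$ for some $Z\in\Db(\mod\La)$.
\end{Prop}
\begin{proof}
Let $X\to I$ be a bounded below injective resolution and put $Y=\Hom_R(P,I)$. This is a bounded below complex of right $\La$-modules, and its cohomology modules $\Ext^j_R(M,X)$ are finitely generated. Since $P$ is a bounded complex of finitely generated projective modules, we have an isomorphism of complexes
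\[ Y\otimes_\La P\simeq\Hom_R(\Hom_\La(P,P),I). \]
By Lemma \ref{split} there is therefore a split monomorphism $\iota\colon X\to Y\otimes_\La P$ in the derived category of $R$.

Suppose that $P$ is concentrated in degrees $[-g,0]$, and choose $m$ such that $H^jX=0$ for $j>m-g$. The canonical truncations of $Y$ give a triangle
\[ \xymatrix{ (\tau_{\leq m}Y)\otimes_\La P\ar[r]&Y\otimes_\La P\ar[r]&(\tau_{>m}Y)\otimes_\La P\ar[r]&(\tau_{\leq m}Y)\otimes_\La P[1]. } \]
The cohomology of the third term lies in degrees $>m-g$, so there is no non-zero morphism from $X$ to it. Thus $\iota$ factors through the first term, and the resulting morphism is again a split monomorphism. We can take $Z=\tau_{\leq m}Y$.
\end{proof}

A strictly full triangulated subcategory of a triangulated category $\T$ is called {\it dense} if each object of $\T$ is a direct summand of one of its objects. Thomason's theorem \cite[Theorem 2.1]{Th} states that, for essentially small $\T$, taking the image of the Grothendieck group gives a bijection from the dense subcategories to the subgroups of $K_0(\T)$.
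\begin{Thm}\label{tria}
The smallest strictly full triangulated subcategory of $\Db(\mod R)$ containing $\add M$ is $\Db(\mod R)$ itself.
\end{Thm}
\begin{proof}
Each $\Phi Z$ is isomorphic to a bounded complex with terms in $\add M$, so this subcategory is dense by Proposition \ref{dense}. By Theorem \ref{K0} its Grothendieck group surjects onto $K_0(\Db(\mod R))=G_0(R)$. Thomason's theorem gives the result.
\end{proof}

We also note a consequence for the dimension of triangulated categories in the sense of Rouquier \cite{Ro}.
\begin{Cor}\label{dim}
We have $\dim\Db(\mod R)\leq\gd\End_R(M)$.
\end{Cor}
\begin{proof}
Proposition \ref{dense} gives $\dim\Db(\mod R)\leq\dim\Db(\mod\La)$. The latter is at most $\gd\La$ for any Noetherian ring $\La$ by \cite{KK}.
\end{proof}

\section{Non-normal examples}\label{nonnormal}
In this section we prove Theorem \ref{icounter}. Our rings are obtained from regular ones by gluing a divisor along a double cover, in the same way as the Whitney umbrella.
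\subsection{The construction}
Let $k$ be a field of characteristic $0$, let $f\in S=k[x_1,\ldots,x_m]$ be a homogeneous polynomial of positive degree, and put $B=S/(f)$. Unadorned tensor products are over $k$. Let $D\subset D^\prime$ be one of the extensions
\[ k[u]\subset k[v] \qquad\text{or}\qquad k(u)\subset k(v), \qquad\text{where } u=v^2. \]
We put $\deg x_i=1$, and $\deg v=1$ in the first case and $\deg v=0$ in the second. Consider the graded rings
\[ A=(D\otimes S)[w]/(w^2-uf^2)\ \subset\ A^\prime=D^\prime\otimes S, \]
where the inclusion is given by $w\mapsto vf$. The degree $0$ part of $A$ is a field. Let $R$ be the completion of $A$ at $A_{>0}$ and put $M=R\otimes_AA^\prime$. Explicitly, in the two cases we have
\[
\begin{aligned}
R&=k[[u,w,x_1,\ldots,x_m]]/(w^2-uf^2),& M&=k[[v,x_1,\ldots,x_m]],\\
R&=k(u)[[w,x_1,\ldots,x_m]]/(w^2-uf^2),& M&=k(v)[[x_1,\ldots,x_m]].
\end{aligned}
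\]
The ring $R$ is a subring of $M$, hence a domain, and $R[1/f]=M[1/f]$. So $\End_R(M)=M$ is a regular local ring. Thus $M$ gives an NCR of $R$, and it is free outside the divisor defined by $f$.

We first work over the graded ring. The ideal $I=fA^\prime$ of $A^\prime$ is contained in $A$, and we have $A/I=D\otimes B$ and $A^\prime/I=D^\prime\otimes B$.
\begin{Lem}\label{two}
The kernel of the homomorphism $\beta\colon G_0(B)\to G_0(A)$, $[N]\mapsto[D\otimes N]$, is contained in $2G_0(B)$.
\end{Lem}
\begin{proof}
Base change $G_0(B)\to G_0(D\otimes B)$ is an isomorphism. For $D=k[u]$ this is homotopy invariance. For $D=k(u)$, the localization $G_0(B[u])\to G_0(k(u)\otimes B)$ is surjective, and its kernel is generated by the modules $N$ annihilated by a monic polynomial in $k[u]$. Such an $N$ is finitely generated over $B$, so the exact sequence $0\to N[u]\to N[u]\to N\to0$ shows that $[N]=0$. The same holds for $D^\prime$. Since $D^\prime$ is free of rank $2$ over $D$, these isomorphisms identify the restriction $G_0(A^\prime/I)\to G_0(A/I)$ with multiplication by $2$ on $G_0(B)$.

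We have $I^2\subset fA\subset I$ and $A[1/f]=A^\prime[1/f]$. By Quillen's localization and d\'evissage theorems \cite{Qu}, restriction of scalars gives a commutative diagram with exact rows
\[ \xymatrix@R=5mm{
	G_1(A^\prime[1/f])\ar[r]\ar@{=}[d]&G_0(A^\prime/I)\ar[r]\ar[d]&G_0(A^\prime)\ar[d]\\
	G_1(A[1/f])\ar[r]&G_0(A/I)\ar[r]&G_0(A). } \]
So the kernel of $G_0(A/I)\to G_0(A)$ lies in the image of the middle vertical map.
\end{proof}

To pass to the completion we use the usual specialization to the associated graded ring.
\begin{Lem}\label{gr}
There is a homomorphism $\gamma\colon G_0(R)\to G_0(A)$ such that $\gamma[R\otimes_AN]=[N]$ for every finitely generated graded $A$-module $N$.
\end{Lem}
\begin{proof}
For such an $N$ we have $R\otimes_AN=\prod_iN_i$, and we put $\Rees(N)=\bigoplus_{j\in\Z}\bigl(\prod_{i\geq j}N_i\bigr)t^{-j}$. The ring $\Rees=\Rees(A)$ is generated over $R$ by $t$ and the elements $at^{-\deg a}$, where $a$ runs over finitely many homogeneous generators of the $A_0$-algebra $A$. Hence it is Noetherian. Similarly $\Rees(N)$ is a finitely generated $\Rees$-module. The element $t$ is regular on it, and
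\[ \Rees(N)/t\Rees(N)=N, \qquad \Rees(N)[1/t]=(R\otimes_AN)[t^{\pm1}]. \]
The formula $[L]\mapsto[L/tL]-[\Ker(t\colon L\to L)]$ defines a homomorphism $G_0(\Rees)\to G_0(A)$. It vanishes on modules annihilated by $t$, so it factors through $G_0(\Rees[1/t])=G_0(R[t^{\pm1}])$. We obtain $\gamma$ by composing with the base change $G_0(R)\to G_0(R[t^{\pm1}])$.
\end{proof}

\begin{Prop}\label{criterion}
Let $U$ be an open subscheme of $\Proj B$ on which $x_1$ does not vanish. If $G_0(U)/2$ is infinite, then $G_0(R)$ is not finitely generated.
\end{Prop}
\begin{proof}
Suppose that $G_0(R)$ is finitely generated. Let $H\subset G_0(B)$ be the subgroup generated by the graded modules. By Lemma \ref{gr}, $\beta(H)$ lies in the image of $\gamma$, so it is finitely generated. By Lemma \ref{two}, the image of $H$ in $G_0(B)/2$ is a quotient of $\beta(H)$, so it is finite.

On the other hand, $U\times\Gm$ is open in $\Spec B$, and restriction gives a map $G_0(B)\to G_0(U\times\Gm)\simeq G_0(U)$. It takes a graded module to the associated sheaf on $U$, so it maps $H$ onto $G_0(U)$. Hence $G_0(U)/2$ is finite.
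\end{proof}

\subsection{Proof of Theorem \ref{icounter}}
It remains to find suitable $k$ and $f$. Over the complex numbers we use the following result.
\begin{Thm}[Totaro \cite{To}]\label{totaro}
For a very general principally polarized complex abelian threefold $X$, the group $\CH^2(X)/2$ is infinite.
\end{Thm}
\begin{Thm}\label{counter}
In each of the following cases, $R$ is a complete local domain with an NCR and $G_0(R)$ is not finitely generated. Consequently, no generator gives an NCR of $R$.
\begin{enumerate}
\item $f=x_1x_3^2-x_2^3-x_1^3$, $k$ is the union of the function fields $\C(E^n)$, $n\geq1$, for the complex elliptic curve $E$ defined by $f$, and
\[ R=k(u)[[w,x_1,x_2,x_3]]/(w^2-uf^2). \]
\item $f\in\C[x_1,\ldots,x_5]$ is an irreducible form defining a hypersurface birational to a threefold $X$ as in Theorem \ref{totaro}, and
\[ R=\C[[u,w,x_1,\ldots,x_5]]/(w^2-uf^2). \]
\end{enumerate}
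\end{Thm}
\begin{proof}
We have seen that $R$ is a domain with an NCR. The last assertion follows from the first by Theorem \ref{DITV}(2). So it is enough to find $U$ as in Proposition \ref{criterion}.

(1) Let $U\subset E_k$ be the complement of the origin, which is the only point with $x_1=0$. Then $G_0(U)=\Z\oplus\Pic U=\Z\oplus E(k)$. The projections $E^n\to E$ define points $p_1,p_2,\ldots\in E(k)$, and we claim that they are linearly independent in $E(k)/2$. Suppose that $\sum_{i=1}^nb_ip_i=2q$ with $b_i\in\Z$ and $q\in E(k)$. Enlarging $n$, we may regard $q$ as a rational map from $E^n$ to $E$. Such a map between abelian varieties is the sum of a homomorphism $\psi$ and a constant. Evaluating at the origin shows that twice the constant is zero, so $\sum_ib_ip_i=2\psi$. Restricting to the $i$-th factor, we see that $b_i$ annihilates the $2$-torsion points of $E$. Hence each $b_i$ is even, as claimed.

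(2) Let $U$ be a non-empty open subscheme of $\Proj B\cap\{x_1\neq0\}$ which is isomorphic to an open subscheme of $X$, and put $T=X\setminus U$ with the reduced structure.

We first show that $\CH^2(U)/2$ is infinite. Removing from $T$ a closed subset of dimension at most $1$, we get a finite disjoint union of smooth surfaces. The Picard group of each is a quotient of that of a smooth projective surface, which is an extension of a finitely generated group by a divisible group. It follows that $\CH_1(T)/2$ is finite. Now the exact sequence
\[ \xymatrix{ \CH_1(T)/2\ar[r]&\CH^2(X)/2\ar[r]&\CH^2(U)/2\ar[r]&0 } \]
and Theorem \ref{totaro} give the assertion.

Since $U$ is smooth, rank and determinant give a surjection $G_0(U)\to\Z\oplus\Pic U$. Let $W$ be its kernel. The second Chern class is a homomorphism $W\to\CH^2(U)$. It is surjective, because $c_2(\mathscr{O}_V)=-[V]$ for a subvariety $V$ of codimension $2$. So $W/2$ is infinite. The kernel of $W/2\to G_0(U)/2$ is a quotient of the $2$-torsion subgroup of $\Pic U$, which is in turn a quotient of the finite group $H^1_{\text{\'et}}(U,\mu_2)$. Therefore $G_0(U)/2$ is infinite.
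\end{proof}

Finally we return to normal rings, and give an application of Theorem \ref{K0} for which the rational statement would not be enough.
\begin{Ex}\label{none}
Let $R$ and $f$ be as in Theorem \ref{counter}(2), and consider the $8$-dimensional hypersurface
\[ R^\sharp=\C[[y,z,u,w,x_1,\ldots,x_5]]/(yz+w^2-uf^2). \]
Its singular locus lies in $\{y=z=w=f=0\}$, which has codimension $3$, so $R^\sharp$ is a normal domain. Kn\"orrer periodicity \cite{Kn}, together with Buchweitz's description of the singularity category \cite{Bu}, gives $\Dsg(R^\sharp)\simeq\Dsg(R)$. Hence
\[ G_0(R^\sharp)\simeq\Z\oplus K_0(\Dsg(R))\simeq G_0(R). \]
This group has rank one by Corollary \ref{fg}(1) applied to $R$, and it is not finitely generated by Theorem \ref{counter}. By Corollary \ref{fg}(2), the ring $R^\sharp$ has no NCR.
\end{Ex}

\end{document}
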